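# Repeated fair division with fair rounds: a universal horizon and a quadratic lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The same indivisible items are allocated to $n$ agents in each of $k$ rounds. Igarashi, Lackner, Nardi and Novaro asked whether, when $n$ divides $k$, one can achieve exact envy-freeness overall together with EF1 in every round. We show that the answer is no for every $n\ge 3$: fewer than $n(n-1)$ rounds cannot suffice in general. In contrast, we prove that for goods some number of rounds depending only on $n$ always suffices, whatever the number of goods and the utilities. We also strengthen both of their $n$-agent Pareto-optimality theorems for mixed goods and chores by making every round PROP1.

## 1. Background and results

There are $n\ge2$ agents and a set $I$ of $m$ items. Agent $i$ has an additive utility $u_i$. The items are *goods* if all utilities are nonnegative, and *mixed* if signs are unrestricted. An allocation $\pi=(\pi_1,\dots,\pi_n)$ is a partition of $I$.

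- An allocation of goods is **EF$c$** if, for all $i,j$, we have $u_i(\pi_i)\ge u_i(\pi_j\setminus S)$ for some set $S$ of at most $c$ goods.
- An allocation is **PROP1** if each agent $i$ can reach utility $u_i(I)/n$ by adding or removing at most one item in total. The weaker notion **PROP[1,1]** allows one addition and one removal.

A *schedule* is a sequence of $k$ allocations. Its *count matrix* $X$ records the number $X_{jo}$ of rounds in which agent $j$ receives item $o$. Write $u_i(X_j)=\sum_oX_{jo}u_i(o)$. The schedule is:

- **envy-free (EF)** if $u_i(X_i)\ge u_i(X_j)$ for all $i,j$;
- **proportional (PROP)** if $u_i(X_i)\ge k\,u_i(I)/n$ for all $i$;
- **Pareto-optimal (PO)** if no $k$-round schedule gives every agent at least as much and some agent more.

### Previously known results

Igarashi et al. [1] introduced the model and proved the following for mixed items.

1. If $n\mid k$, a PROP and PO schedule exists. They asked whether a per-round guarantee can be added.
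2. For rational utilities there is a $k$, depending on the instance, with an EF and PO schedule whose rounds are PROP[1,1]. The rounds are PROP1 if there are only goods or only chores.
3. For $n=2$ and even $k$, there is an EF schedule whose rounds are EF1. They left the case $n>2$, $n\mid k$ as an open problem.

A lottery over EF1 allocations that is envy-free in expectation exists for goods (Aziz, Freeman, Shah and Vaish [2]) and for mixed items (Aziz et al. [3]). Clearing denominators in a rational lottery gives an EF schedule with EF1 rounds, but its length depends on the instance. Carathéodory's theorem bounds the support in terms of $n$, but does not bound the denominators.

Other results give weaker overall guarantees. For goods and any $k$, Cookson, Ebadian and Shah [4] obtain EF1 rounds with PROP1 overall. For three agents, Babaioff and Frosh [5] construct a uniform lottery over six approximately fair allocations that is proportional in expectation. For a single round with mixed items, Aziz, Moulin and Sandomirskiy [6] obtain PROP1 and PO.

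### New results

**Theorem 1 (universal horizon).** For every $n$ there is an integer $K(n)$ with the following property. For every multiple $k$ of $K(n)$, every instance with $n$ agents and any number of goods has a $k$-round EF schedule in which every round is EF1.

To my knowledge, this was previously known only for two agents.

**Theorem 2 (lower bounds).**

(a) For every $n\ge3$ there is an instance with $n+1$ goods in which every EF schedule with EF1 rounds has length at least $n(n-1)$.

(b) For all positive integers $c,r$ there is a goods instance, with some number $n$ of agents, that has no EF schedule of length $rn$ with EF$c$ rounds.

Taking $k=n$ in (a) answers the open problem in item 3 negatively for every $n\ge3$.

**Theorem 3 (efficiency with PROP1 rounds).** Let the items be mixed. Every PO schedule can be rearranged, without changing its count matrix $X$, so that in every round each agent $i$ can reach her average utility $u_i(X_i)/k$ by adding or removing at most one item. The rearrangement takes time polynomial in $n,m,k$. Consequently:

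(a) If $n\mid k$, there is a PROP and PO schedule in which every round is PROP1.

(b) For rational utilities and some $k$, there is an EF and PO schedule in which every round is PROP1.

Part (a) answers the question in item 1. Part (b) improves PROP[1,1] to PROP1 in item 2.

## 2. Proof of Theorem 1

If the number of goods were bounded in terms of $n$, the eating lottery of [2] would have bounded denominators. We can dispose of most goods by splitting them into $n$ nearly equal bundles and rotating these. This is exactly fair on average, but it causes an error in each round, and EF1 may leave no room for any error.

We create that room by treating differences between similar goods as artificial items. We arrange them so that the eating lottery always has enough slack to absorb the error.

### 2.1 Two lemmas

Let $J$ be a finite set with real values $w_i(g)$, such that each $g\in J$ has nonnegative value for some agent. In the *eating process* [7], each item has unit supply. Each agent eats her best unfinished item at unit speed, breaking ties by a fixed order. She stops when no unfinished item has nonnegative value for her. Every item is eventually finished.

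The first lemma is the decomposition of [2]; see also [3]. We set $w_i(\varnothing)=0$.

**Lemma 4.** There is a lottery over allocations $A$ of $J$, with rational probabilities depending only on the agents' rankings and signs, such that:

**(E1)** $\mathbb E\,w_i(A_i)\ge\mathbb E\,w_i(A_j)$ for all $i,j$.

**(E2)** In each outcome, $A_i$ is listed as $g_i^1,g_i^2,\dots$, with no item repeated. Each $g_i^p$ is either $\varnothing$ or an item that $i$ eats during the time interval $(p-1,p)$. It is not $\varnothing$ if she eats throughout that interval.

**(E3)** $w_i(g_i^p)\ge w_i(g_j^{p+1})$ for all $i,j,p$.

*Proof.* Match item $g$ to slot $(i,p)$ with weight equal to the amount of $g$ that $i$ eats during $(p-1,p)$. This is a rational fractional bipartite matching determined by the rankings and signs. Write it as a rational convex combination of integral matchings. Each covers all items and all full slots, which gives (E2).

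At each moment, $i$ values what she eats (possibly nothing) at least as much as what $j$ eats. This gives (E1).

Property (E3) is trivial if $w_i(g_j^{p+1})\le0$. Otherwise $g_j^{p+1}$ is unfinished throughout $(p-1,p)$, so $i$ spends that whole interval eating items at least as good. ∎

The second lemma is a vertex-rounding argument in the style of Beck and Fiala [9].

**Lemma 5.** Suppose objects are partitioned into classes, and $u_i$ varies by at most $2\delta_i$ within each class. Let $x$ be a fractional allocation in which each agent's total in each class is an integer. Then $x$ is a convex combination of integral allocations $y$ satisfying
$$|u_i(y_j)-u_i(x_j)|\le n^3\delta_i\qquad\text{for all }i,j.$$

*Proof.* Consider the polytope of fractional allocations with the same class totals as $x$ and the same $n^2$ values $u_i(x_j)$. It suffices to treat a vertex $z$ of this polytope.

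The fractional entries of $z$ are the edges of a bipartite graph between objects and (agent, class) pairs. Discard isolated nodes. Suppose the graph has $e$ edges, $v$ nodes and $h$ components, and that $f$ of the nodes are objects.

Edge perturbations preserving all node sums form a space of dimension $\rho=e-v+h$. Since $z$ is a vertex, $\rho\le n^2$. Node sums are integers, so every degree is at least two. Hence $e\ge2f$, and every component contains a cycle, so $h\le\rho$. Each component lies within one class, so $v\le f+nh$. Therefore
$$2f\le e=\rho+v-h\le f+n\rho,$$
and $f\le n^3$.

By integrality of transportation polytopes, $z$ is a convex combination of integral allocations $y$ with the same class totals. These agree with $z$ on its integral entries. In computing $u_i(y_j)-u_i(z_j)$, we may therefore subtract from each value the midpoint of its class's range. At most $f$ nonzero terms remain, each of absolute value at most $\delta_i$. ∎

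### 2.2 A bounded auxiliary instance

Call a quantity *bounded* if it is at most a function of $n$. Define
$$\beta=\tfrac1{32},\qquad L=n(n+3),\qquad s_\ell=4n^2(2n)^\ell\quad(0\le\ell\le L+1),$$
$$\gamma=(4n+L+2)\,n\,s_{L+1},\qquad \Gamma=8n^2\,2^n\gamma,\qquad \varepsilon=\beta/\Gamma,\qquad Q=\varepsilon^{-n}.$$

By adding worthless goods, assume $m\ge n$. For fixed $k$ and $m$, the profiles admitting the desired schedule form a finite union of closed sets. By density, we may therefore assume that all utilities are positive and that each agent gives distinct values to distinct sets.

Rescale so that each agent's $n$-th best good is worth $1$ to her. Let $H$ be the union of the agents' $n$ best goods, so $|H|\le n^2$. Write $u(S)=(u_1(S),\dots,u_n(S))$.

**Step 1: pieces, cells and anchors.** Initially every good is a *piece*. While two pieces are each worth less than $4\beta$ to every agent, merge them. At the end:

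- every piece is a single good or is worth less than $8\beta$ to everyone;
- at most one piece, called the *crumb*, is worth less than $4\beta$ to everyone;
- the goods of $H$ are unmerged, and all other pieces have value vectors in $[0,1]^n$.

Partition $[0,1]^n$ into $Q$ cubes of side $\varepsilon$. This divides the pieces other than the crumb and the goods of $H$ into $Q$ *cells*.

Put $N(T)=n^2+Q(T+n)$, $T_0=0$ and $T_{h+1}=(n\Gamma+2)N(T_h)$. One of the $Q+1$ intervals $(T_h,T_{h+1}]$, $0\le h\le Q$, contains no cell size. Fix such an $h$ and put $N=N(T_h)$, which is bounded. Every cell is either *light*, with at most $T_h$ pieces, or *heavy*, with more than $(n\Gamma+2)N$ pieces. Assume that a heavy cell exists; the other case is treated at the end of §2.4.

Declare the following pieces to be *anchors*, and remove them from their cells:

- the goods of $H$ and all pieces of light cells;
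- $N$ pieces of one heavy cell;
- fewer than $n$ further pieces of each heavy cell, so that its remaining size is divisible by $n$.

There are between $N$ and $2N$ anchors. Each heavy cell retains at least $n\Gamma N$ pieces.

**Step 2: tokens.** Each agent $i$ in turn performs the following operation $\Gamma N/(2n)$ times. Among all pairs of remaining pieces lying in a common heavy cell, she removes a pair with the largest difference in $u_i$. Let $2\delta_i>0$ be the difference in her last pair.

Call the $\Gamma N$ removed pieces *tokens*. Among the pieces left in any one cell, $u_i$ varies by at most $2\delta_i$.

If cell $C$ supplied $e_C>0$ tokens, designate $(n-1)e_C$ of its remaining pieces as *fillers*, and let $b_C\in\mathbb R^n$ be their mean value vector. All other remaining pieces of heavy cells form the *remainder* $R$. Each cell contributes a multiple of $n$ pieces to $R$.

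For a token $t$ from cell $C$, define
$$d(t)=u(t)-b_C,$$
and extend $d$ additively to sets of tokens. Then $\|d(t)\|_\infty\le\varepsilon$. Each pair removed by agent $i$ contains a token with $|d_i(t)|\ge\delta_i$. Choose one such token from each pair and call it a *witness for $i$*. Each agent has $4n\cdot2^n\gamma N$ witnesses.

**Step 3: units.** A *unit* is a set $U$ of at most $2n^2$ tokens with $|d_i(U)|\ge\delta_i$ for every $i$.

Given $4n$ witnesses for each agent, we can form a unit as follows. For each $i$, keep $2n$ of her witnesses on which $d_i$ has the same sign. Choose $r_1,\dots,r_n$ independently and uniformly from $\{0,\dots,2n\}$. Let $U$ consist of the first $r_i$ kept witnesses of each agent $i$.

With the other choices fixed, $d_i(U)$ is monotone in $r_i$, with steps of size at least $\delta_i$. Thus $|d_i(U)|<\delta_i$ for at most two values of $r_i$. So $U$ fails to be a unit with probability at most $2n/(2n+1)<1$.

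We obtain $2^n\gamma N$ disjoint units in this way. Keep $\gamma N$ of them on which $d$ has the same sign vector. Call agent $i$ *positive* or *negative* according to the $i$-th sign.

**Step 4: packets.** To draw a *packet of size $s$*, let each agent $i$ in turn take the $s$ unused kept units with the largest $|d_i|$, and form the union of these $ns$ units. Draw, in this order:

1. $4nN$ *stock packets* of size $s_{L+1}$;
2. $L$ *step packets* of sizes $s_L,s_{L-1},\dots,s_1$;
3. one *tag* of size $s_0$ for each anchor.

If there is no positive agent, draw only the tags. By the choice of $\gamma$, there are enough units.

Each packet has at most $\Gamma$ tokens and at least $4n^3$ units, and the units do not cancel. With $\eta_i=4n^3\delta_i$, every packet $P$ therefore satisfies
$$\eta_i\le|d_i(P)|\le\beta\qquad\text{for all }i.\tag{1}$$
Moreover, if $P'$ has smaller size than $P$, then
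$$|d_i(P')|\le\tfrac12|d_i(P)|\qquad\text{for all }i.\tag{2}$$
To see this, let the sizes be $s'\le s/(2n)$, and let $\lambda$ be the largest $|d_i|$ of a unit still unused after $P$ is drawn. Then $|d_i(P)|\ge s\lambda$, while $|d_i(P')|\le ns'\lambda$.

**Step 5: auxiliary items.** Consider the tokens that lie in no packet.

Attach those with $d_i<0$ for all $i$ to anchors, at most $\Gamma$ per anchor. This is possible because there are at least $N$ anchors.

Put each of the others on the list of an agent $i$ with $d_i\ge0$. Cut each list into consecutive *bags*, closing a bag as soon as some coordinate of its $d$-value exceeds $\beta$. A closed bag has more than $\Gamma$ tokens, so there are at most $N$ closed bags. At most $n$ bags remain unclosed.

The auxiliary instance $J$ has the following items, with value vectors $w$:

- for each anchor $o$, an *anchored item* consisting of $o$, its tag and its attached tokens, with $w=u(o)+d(\text{tag})+d(\text{attached tokens})$;
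- the bags, stock packets and step packets, with $w=d$;
- the crumb, if it exists, with $w=u$.

An item $g$ anchored at $o$ satisfies
$$u_i(o)-2\beta\le w_i(g)\le u_i(o)+d_i(\text{tag of }o).\tag{3}$$
Bags are worth at most $\beta+\varepsilon$, and merged pieces are worth less than $8\beta$. Hence, for all $i$,
$$w_i(g)\le9\beta\quad\text{unless $g$ is anchored at a single good.}\tag{4}$$

Call anchored items and closed bags *major*. There are at most $3N$ of them. Each is worth more than $\beta$ to some agent: for anchored items this follows from (3), since every anchor is worth at least $4\beta$ to someone. Call the crumb and the unclosed bags *minor*. There are at most $n+1\le N$ of these.

Thus $|J|$ is bounded. Every item of $J$ has nonnegative value for some agent, so Lemma 4 applies.

### 2.3 A lottery over the real goods

Draw an allocation $A$ of $J$ from Lemma 4. Construct an allocation $\pi$ of $I$ in three parts.

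1. Give each agent the pieces contained in her auxiliary items.
2. Suppose agent $j$ now holds $e_{jC}$ tokens from cell $C$. Fractionally give her the share $(e_C-e_{jC})/((n-1)e_C)$ of each filler of $C$. These shares sum to one over the agents, and her total in $C$ is the integer $e_C-e_{jC}$. Round this allocation of all fillers at random using Lemma 5.
3. Apply Lemma 5 to the equal division of $R$, and fix one of the resulting partitions. Assign its bundles by an independent uniformly random cyclic shift.

Before rounding, agent $j$'s tokens and fillers from $C$ have total value vector $e_Cb_C$ plus the $d$-value of those tokens. Put $\kappa=\sum_Ce_Cb_C+u(R)/n$. Then, for all $i,j$,
$$\mathbb E[u_i(\pi_j)\mid A]=w_i(A_j)+\kappa_i,\qquad |u_i(\pi_j)-w_i(A_j)-\kappa_i|\le2n^3\delta_i=\eta_i/2.\tag{5}$$
By (E1), this lottery is exactly envy-free in expectation.

### 2.4 Every outcome is EF1

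Fix an outcome and agents $i\ne j$. Put $\Delta_p=w_i(g_i^p)-w_i(g_j^{p+1})$, which is nonnegative by (E3). By (5), the envy $V=u_i(\pi_j)-u_i(\pi_i)$ satisfies
$$V\le w_i(g_j^1)-\sum_{p\ge1}\Delta_p+\eta_i.\tag{6}$$

**Claim.** If $i$ is positive and $a_i$ is the largest $d_i$-value of a tag, then $\Delta_p\ge2a_i$ for some $p$.

*Proof.* Each major item is worth more than $\beta$ to some agent. While it is unfinished, that agent is eating, and by (1) she is not eating a packet. There are at most $4N$ major and minor items. So all major items are finished by time $4N$.

Let $\tau$ be the time at which the last stock packet is finished. There are $4nN$ stock packets, so $\tau\ge4N$. After time $\tau$, only step packets and minor items remain.

Negative agents never eat packets. By (2), positive agents strictly prefer every stock packet to every step packet. Thus all $n(n+3)$ step packets are untouched at time $\tau$. Consequently $i$ eats throughout $(\tau,\tau+n+3)$.

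This interval contains at least $n+2$ intervals $(p-1,p)$. There are at most $n+1$ minor items, so for one such $p$ neither $g_i^p$ nor $g_j^{p+1}$ is minor. By (E2), $g_i^p$ is then a step packet, and $g_j^{p+1}$ is either $\varnothing$ or a different step packet.

By (2), every step packet is worth at least $2a_i$ to $i$, and any two differ in value by at least $2a_i$. Since $\Delta_p\ge0$, we get $\Delta_p\ge2a_i$. ∎

**Case 1: $g_j^1$ is anchored at a single good $o$.** Then $o\in\pi_j$. By (3) and (6),
$$V\le u_i(o)+d_i(\text{tag of }o)+\eta_i-\sum_p\Delta_p.$$
If $i$ is negative, then $d_i(\text{tag})+\eta_i\le0$ by (1). If $i$ is positive, then $d_i(\text{tag})+\eta_i\le2a_i\le\sum_p\Delta_p$ by (1) and the Claim. In both cases $V\le u_i(o)$.

**Case 2: otherwise.** By (4), $w_i(g_j^1)\le9\beta$. Agent $i$'s $n$ best goods are anchors, so by (3) at least $n$ auxiliary items are worth at least $1-2\beta$ to her. They cannot all be finished before time $1$, so $w_i(g_i^1)\ge1-2\beta$. Keeping only $\Delta_1$ in (6), and using $\eta_i\le\beta$, we get
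$$V\le9\beta-(1-2\beta)+w_i(g_j^2)+\beta=w_i(g_j^2)-20\beta.$$
If $g_j^2$ is anchored at a single good $o$, then $V\le u_i(o)$ by (1) and (3). If not, $V<0$ by (4).

Hence $\pi$ is EF1.

It remains to treat the case with no heavy cell. Then there are at most $N+1$ pieces, and we apply Lemma 4 directly to the pieces with $w=u$. Inequality (6) holds with $\eta_i=0$. If $g_j^1$ is a single good, removing it eliminates the envy. Otherwise the calculation of Case 2 applies, with "is a single good" in place of "is anchored at a single good".

### 2.5 The denominators are bounded

The lottery makes at most three random choices.

- The probabilities in Lemma 4 depend only on rankings and signs on a bounded set.
- The number of fillers is bounded, and their fractional allocation is one of boundedly many rational matrices. The integral allocations satisfying the error bound of Lemma 5 form one of boundedly many sets. For each such matrix and set, with the matrix in the convex hull of the set, fix one rational convex combination in advance.
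- Each cyclic shift has probability $1/n$.

So all probabilities used belong to a finite set of rationals depending only on $n$. Let $K(n)$ be a common denominator of all products of at most three of them.

If $K(n)\mid k$, use each outcome of probability $q$ in exactly $kq$ rounds. The schedule is EF by §2.3, and every round is EF1 by §2.4. ∎

## 3. Proof of Theorem 2

### Part (a)

Let $B=n^2$. The goods are $o_1,\dots,o_{n+1}$, with positive utilities
$$u_i(o_t)=B^n+\sigma_{it}B^{n-t}\quad(1\le t\le n),\qquad u_i(o_{n+1})=B^n.$$
Here $\sigma_{11}=\sigma_{12}=-1$, $\sigma_{2t}=-1$ for $3\le t\le n$, and all other signs are $+1$. The rankings are:

- agent 1: $o_3\succ\dots\succ o_{n+1}\succ o_2\succ o_1$;
- agent 2: $o_1\succ o_2\succ o_{n+1}\succ o_n\succ\dots\succ o_3$;
- agents $3,\dots,n$: $o_1\succ o_2\succ\dots\succ o_{n+1}$.

Suppose an EF schedule with EF1 rounds has length $k<n(n-1)$ and count matrix $X$.

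**Envy-freeness forces equal division.** Put $z=X_i-X_j$. Since $|z_t|\le k<B$, the sign of $u_i(z)$ is the sign of the first nonzero entry of
$$\Big(\sum_{t=1}^{n+1}z_t,\ \sigma_{i1}z_1,\ \dots,\ \sigma_{in}z_n\Big).$$
Hence all agents receive the same total number $k(n+1)/n$ of goods. So $k=rn$ for an integer $r$ with $1\le r\le n-2$.

Let $t\le n$, and suppose every agent receives each of $o_1,\dots,o_{t-1}$ exactly $r$ times. Each of the $n-1$ agents with $\sigma_{it}=+1$ must then receive $o_t$ at least as often as anyone else. Their common count $a$ satisfies
$$r\le a\le\frac{rn}{n-1}<r+1.$$
Thus everyone receives $o_t$ exactly $r$ times. By induction this holds for all $t\le n$. Equality of the totals gives it for $o_{n+1}$ too.

**Structure of a round.** Some agent has at least two goods, so EF1 forbids an empty bundle. Hence one agent holds a pair and all others hold single goods. EF1 also requires:

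(∗) Each agent with a single good prefers it to at least one member of the pair.

In particular, an agent can receive her worst good only as part of the pair. She receives that good $r$ times. She also holds the pair exactly $r$ times, since she receives $rn+r$ goods in $rn$ rounds. Therefore *the pair always contains its holder's worst good*.

**Contradiction.** Consider a round in which agent 1 receives $o_2$. If she holds the pair, it is $\{o_1,o_2\}$, and (∗) fails for agent 2. Otherwise, (∗) for agent 1 forces $o_1$ into the pair. There are two possibilities.

- Agent 2 holds the pair, which is then $\{o_1,o_3\}$. Agent 3 holds one of $o_4,\dots,o_{n+1}$, violating (∗).
- An agent $j\ge3$ holds the pair, which is then $\{o_1,o_{n+1}\}$. Agent 2 holds one of $o_3,\dots,o_n$, violating (∗). ∎

The only property of $B$ used is $B>k$. Taking $B=4$ gives the following counterexample for three agents and three rounds.

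| | $o_1$ | $o_2$ | $o_3$ | $o_4$ |
|---|---|---|---|---|
| Agent 1 | 48 | 60 | 65 | 64 |
| Agent 2 | 80 | 68 | 63 | 64 |
| Agent 3 | 80 | 68 | 65 | 64 |

### Part (b)

Take $D$ large, let $q=2^D$, and list the subsets of $\{1,\dots,D\}$ as $S_1,\dots,S_q$. Put $B=2rq+1$ and $M=B^{q+1}$. There are $n_t=M+B^t$ agents of type $t$. The total $n=\sum_tn_t$ is even and at most $2qM$. Let $k=rn$.

The goods $o_1,o_2,\dots$ form $D$ classes, each of size $n/2$. Let $b_t(o)=1$ if the class of $o$ lies in $S_t$, and $b_t(o)=0$ otherwise. Agents of type $t$ value $o_h$ at $b_t(o_h)+(k+1)^{-h}$.

Distinct multisets with multiplicities at most $k$ have distinct values. So in an EF schedule, agents of the same type receive the same multiset. Fix a good, and suppose each agent of type $t$ receives it $a_t$ times. Then $\sum_tn_ta_t=rn$, so $0\le a_t\le2rq<B$ and
$$M\sum_t(a_t-r)=-\sum_t(a_t-r)B^t.$$
The right side has absolute value less than $M$, so both sides vanish. Since $|a_t-r|<B$, every $a_t$ equals $r$. Thus an agent of type $t$ receives average $b_t$-value exactly $|S_t|/2$ per round.

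Now take any EF$c$ allocation $\pi$. Some bundle has at least $D/2$ goods. Let $y_h+\frac12$ be its number of goods from class $h$. Then $|y_h|\ge\frac12$ and $\sum_hy_h\ge0$. Put
$$Y_t=\max\Big\{0,\sum_{h\in S_t}y_h\Big\}.$$
The largest $b_t$-value of a bundle is at least the average $|S_t|/2$, and at least the value of the chosen bundle. It is therefore at least $|S_t|/2+Y_t$. The perturbations sum to less than one and $b_t$ is integral, so EF$c$ gives
$$b_t(\pi_i)\ge|S_t|/2+Y_t-c$$
for every agent $i$ of type $t$.

For independent uniform signs $\xi_h$, Khintchine's inequality gives
$$\frac1q\sum_tY_t\ \ge\ \frac14\,\mathbb E\Big|\sum_h\xi_hy_h\Big|\ \ge\ \frac{\sqrt D}{8\sqrt2}.$$
Since $n_t\ge n/(2q)$, choosing $D>512c^2$ yields $\sum_tn_t(Y_t-c)>0$. In every round, the agents' total $b$-value then strictly exceeds its average over the rounds, a contradiction. ∎

## 4. Proof of Theorem 3

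We refine the prefix-sum rounding of Budish et al. [8] and Aziz et al. [2]. Igarashi et al. [1] round each agent's goods and chores separately, which costs two items. We use one signed list per agent. This is possible because the holders of an item in an efficient allocation agree on its sign, a standard fact also used in [6].

Let $X$ be the count matrix of a PO schedule, and put $x=X/k$. For each item $o$, either all agents with $X_{io}>0$ value it positively, or none does. Otherwise, moving one copy between them would be a Pareto improvement. Set $\sigma_o=+1$ in the first case and $\sigma_o=-1$ in the second. Then $u_i(o)=\sigma_o|u_i(o)|$ whenever $X_{io}>0$.

**A network.** For each agent $i$, list the items with $X_{io}>0$ as $o_{i1},\dots,o_{im_i}$, in nonincreasing order of $|u_i|$. Create:

- a node for each item $o$, with supply $\sigma_o$;
- for each agent, a path $(i,1)\to\dots\to(i,m_i)\to\text{sink}$, with a common sink absorbing the total supply;
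- an arc from $o_{i\ell}$ to $(i,\ell)$ for each $i,\ell$.

Flows may be negative. Sending $\sigma_oX_{io}$ from each item $o$ into the path of agent $i$ defines an integer flow $f$ for $k$ times these supplies. Put $a=\lfloor f/k\rfloor$ and $b=\lceil f/k\rceil$, arc by arc.

We claim that $f$ is a sum of $k$ integer flows for the original supplies, each between $a$ and $b$. This is the integer decomposition property of Baum and Trotter [10], and the argument is short. The flow $f/k$ satisfies the integer bounds
$$a\le\varphi\le b,\qquad f-(k-1)b\le\varphi\le f-(k-1)a.$$
Hence some integer flow $\varphi$ satisfies them. Subtract it and repeat with $k-1$, keeping $a$ and $b$ fixed. This takes $k$ flow computations.

In each resulting flow, the arc from $o$ to agent $i$ carries $\sigma_oy_{io}$, where $y_{io}\in\{0,1\}$ and $\sum_iy_{io}=1$. We obtain $k$ allocations $y$ whose sum is $X$.

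**The guarantee.** Fix one of these allocations and an agent $i$. Write
$$\lambda_\ell=|u_i(o_{i\ell})|,\qquad\lambda_{m_i+1}=0,\qquad z_\ell=\sigma_{o_{i\ell}}(x_{i,o_{i\ell}}-y_{i,o_{i\ell}}),$$
and let $Z_\ell=z_1+\dots+z_\ell$. The bounds on the path arcs give $Z_\ell<1$. Summation by parts gives
$$u_i(x_i)-u_i(y_i)=\sum_\ell(\lambda_\ell-\lambda_{\ell+1})Z_\ell.$$

If no $z_\ell$ is positive, this is at most zero. Otherwise, let $h$ be the first index with $z_h>0$. Then $Z_\ell\le0$ for $\ell<h$, so the sum is at most $\lambda_h$.

If $\sigma_{o_{ih}}=+1$, then $z_h>0$ means that $i$ does not hold $o_{ih}$, and adding it gains $\lambda_h$. If $\sigma_{o_{ih}}=-1$, it means that she holds $o_{ih}$, and removing it gains $\lambda_h$. Either way she reaches $u_i(x_i)=u_i(X_i)/k$.

Finally, EF, PROP and PO depend only on $X$, and EF implies PROP. For a PROP schedule, $u_i(X_i)/k\ge u_i(I)/n$, so every rearranged round is PROP1. Applying the rearrangement to the schedules of [1] stated in items 1 and 2 of §1 proves (a) and (b). ∎

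## 5. What remains open

The value of $K(n)$ given by the proof is enormous, while the lower bound is only $n(n-1)$. Theorem 1 is proved only for goods. It also leaves open whether every sufficiently large multiple of $n$ is a valid horizon.
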